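\documentclass{amsart}
\usepackage{amssymb}
\usepackage{eucal}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\thesection.\Alph{equation}}

\newcommand{\NN}{\mathbb{N}_0}
\newcommand{\fp}{\mathbf{fp}}
\newcommand{\kn}{k(\mathbf{n})}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\card}{card}

\begin{document}

\title[Representation type of continuously controlled algebras]
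{A short proof of Muro's theorem on the representation type of
continuously controlled algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\tableofcontents

\section{Introduction}

Let $k$ be a field and let $X$ be a compact metrizable space
containing $\NN=\{0,1,2,\dots\}$ as a discrete subspace. Write $E$
for the set of accumulation points of $\NN$ in $X$. The algebra
$k(E)$ consists of those $\NN\times\NN$ matrices $(a_{ij})$ over
$k$ which have finitely many non-zero entries in each row and in
each column, and which satisfy a control condition: if
$i_m\to x$ and $j_m\to y$ for two different points $x,y\in E$, then
$a_{i_mj_m}=0$ for almost all $m$. These algebras occur as
endomorphism rings in continuously controlled algebra (\cite{CP}),
and their modules are used in proper homotopy theory (\cite{BQ},
\cite{Muro2}).

For an additive category $\mathbf{A}$, let $\Iso(\mathbf{A})$ be
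the commutative monoid of isomorphism classes under direct sum. In
the terminology of Muro (\cite{Muro}), a presentation of this
monoid is a \emph{solution to the decomposition problem}, with the
generators as \emph{elementary objects} and the relations as
\emph{elementary isomorphisms}. The representation type is
\emph{finite} if finitely many generators suffice. It is
\emph{wild} if a solution for $\mathbf{A}$ yields one for the
finite-dimensional modules over the free algebra
$k\langle x,y\rangle$, and \emph{tame} in the remaining case. For
an algebra $\Lambda$ these notions refer to the category
$\fp(\Lambda)$ of finitely presented right modules.

We give a new proof of the two main theorems of \cite{Muro}. The
field $k$ is arbitrary in both.

\begin{thm}[Muro]\label{type}
The cardinal of $E$ determines the representation type of $k(E)$
as follows.
\begin{center}
\begin{tabular}{|c|c|c|c|}
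\hline
$\card E$ & $<4$ & $4$ & $>4$\\
\hline
type & finite & tame & wild\\
\hline
\end{tabular}
\end{center}
\end{thm}

\begin{thm}[Muro]\label{numbers}
If $\card E=n$ is finite, then $\Iso(\fp(k(E)))$ has a presentation
of the following size.
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
$n$ & $1$ & $2$ & $3$ & $\geq4$\\
\hline
elementary modules & $6$ & $12$ & $21$ & $\geq\aleph_0$\\
elementary isomorphisms & $6$ & $12$ & $18$ & $6n$\\
\hline
\end{tabular}
\end{center}
\end{thm}

We also recover the full classification behind these statements,
see Theorem \ref{main}.

The only earlier proof that we know is the original one. It defines
numerical invariants with the help of pro-vector spaces and treats
the case $\card E=1$ by splitting off three kinds of summands in
turn, using adapted bases, Mittag-Leffler arguments and the
vanishing of $\operatorname{Ext}$ groups. Two further splitting
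theorems then isolate the contribution of the so-called rigid
$n$-subspaces (\cite{Muro}, Sections 5--9).

Here we split off no submodules, and change bases in a presentation
matrix instead. If the rows and columns of a row-column-finite
matrix are sorted by distance in its graph, the matrix becomes a
zigzag of finite-dimensional vector spaces. Hence in suitable bases
its graph is a disjoint union of paths. When $E$ has $n$ points, a
presentation consists of $n$ such matrices and finitely many
further entries. These entries tie finitely many paths together,
and what they produce is a representation of the $n$-subspace
quiver. Uniqueness is obtained by letting the same matrix act on
infinite vectors.

Several ingredients are not new. The passage from modules to
controlled matrices, the list of elementary modules, the
presentation (\ref{rho}) and the reduction to finite $E$ come from
\cite{Muro}, which builds on \cite{BQ}. We prove what we need about
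them. Cutting a row-column-finite matrix into finite blocks is a
familiar device, compare \cite{OM}. The decomposition of zigzags
into intervals is due to Gabriel (\cite{Gabriel}) in the finite
case; for infinite zigzags see Bautista--Liu--Paquette (\cite{BLP})
and Botnan (\cite{Botnan}). We include a short proof, related to the
filtration arguments of \cite{CdS} and \cite{GS}. Our invariants
imitate the homology at infinity of a space, compare \cite{HR}. The
contribution of this paper is the reduction of the classification
to zigzags, together with the uniqueness argument. Besides the
basic properties of $\Tor$, we quote only the three classical facts
stated in Remark \ref{quoted}.

Section \ref{sec:alg} translates modules into matrices, and Section
\ref{sec:normal} contains the normal form. In Section
\ref{sec:quiver} we decompose an arbitrary finitely presented
module. The invariants are computed in Section \ref{sec:inv}, and
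the theorems are deduced in Section \ref{sec:class}.

\subsection{Notation and conventions}
Countable sets may be finite or empty. A linear map
$\varphi\colon F\to G$ between vector spaces with given countable
bases is identified with its matrix. The basis vectors of $F$ are
called \emph{columns} and those of $G$ \emph{rows}. A matrix is
\emph{row-column-finite} if each row and each column carries
finitely many non-zero entries, and \emph{finitary} if it has
finitely many non-zero entries altogether. The product of a
finitary matrix and a row-column-finite one, in either order, is
finitary. We abbreviate ``finitely presented'' to f.~p.

\section{The algebras $k(E)$ and controlled matrices}\label{sec:alg}

Fix $n\geq1$. A \emph{coloured space} is a vector space with a
countable basis, each element of which has a colour in
$\{1,\dots,n\}$. A linear map between coloured spaces is
\emph{controlled} if it is row-column-finite and only finitely many
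of its non-zero entries join a row and a column of different
colours. Coloured spaces and controlled maps form an additive
category. We call $\varphi$ and $u\varphi v$ \emph{equivalent} when
$u$ and $v$ are isomorphisms in this category.

Suppose that $E=\{x_1,\dots,x_n\}$. Choose a metric on $X$ and
colour each element of $\NN$ with the index of a nearest point of
$E$. By compactness the elements of colour $i$ form a sequence
converging to $x_i$. So a row-column-finite matrix satisfies the
control condition if and only if it is controlled. In other words,
$k(E)$ is the endomorphism algebra of a coloured space $L$ with
infinitely many basis vectors of each colour. We denote this
algebra by $\kn$.

Given a coloured space $G$, let $[G]$ be the right $\kn$-module of
controlled maps $L\to G$. This is an additive functor of $G$, and
it takes injective maps to injective maps.

\begin{prop}\label{present}
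The modules $[G]$ are finitely generated projective. Up to
isomorphism, the f.~p. $\kn$-modules are the modules
$\Coker[\varphi]$ with $\varphi$ a controlled map.
\end{prop}

\begin{proof}
A colour-preserving injection of bases makes $G$ a retract of $L$,
so $[G]$ is a retract of $[L]=\kn$. Hence each $\Coker[\varphi]$ is
f.~p. Conversely, a homomorphism $\kn^r\to\kn^s$ is a matrix over
$\kn$, that is, a controlled map $L^r\to L^s$.
\end{proof}

We say that $\varphi$ \emph{presents} $\Coker[\varphi]$. Equivalent
maps present isomorphic modules. If $G$ is finite-dimensional, then
$[G]$ consists of the linear maps which kill almost all basis
vectors of $L$. The basis and the colours of $G$ are then
irrelevant, and there is a natural isomorphism
\begin{equation}\label{findim}
[G]\simeq G\otimes_k[k]\qquad(\dim G<\infty).
\end{equation}

\section{A normal form for row-column-finite matrices}\label{sec:normal}

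In this section there is only one colour. Spaces of polynomials
always have the monomials as basis.

\begin{prop}\label{normal}
Every row-column-finite matrix is equivalent to a countable direct
sum of blocks of the following five kinds:
\begin{gather*}
k\to0,\qquad k\xrightarrow{\;1\;}k,\qquad \alpha\colon 0\to k,\\
\beta\colon k[t]\xrightarrow{\,1-t\,}k[t],\qquad
\gamma\colon k[t]\xrightarrow{\,1-t\,}k[t]/k.
\end{gather*}
\end{prop}

The proof depends on a lemma. A \emph{zigzag} $W$ is a sequence of
finite-dimensional vector spaces $W_0,W_1,\dots$ with, for each
$j$, one linear map $f_j$, which goes either from $W_j$ to
$W_{j+1}$ or from $W_{j+1}$ to $W_j$. An \emph{interval zigzag}
consists of copies of $k$ and identity maps over a finite or
infinite interval of $\NN$, and is zero elsewhere.

\begin{lem}[see \cite{Botnan}]\label{zigzag}
Every zigzag is isomorphic to a direct sum of interval zigzags.
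\end{lem}

\begin{proof}
It suffices to show that if $W_0\neq0$ then $W$ has an interval
summand beginning at $0$. Indeed, we can then repeat the step on
the complement, always starting at its first non-zero space, and
each $W_j$ is exhausted after finitely many steps.

A \emph{thread} over an interval is a family of vectors
$x_j\in W_j$, indexed by that interval, such that each map within
the interval sends the term in its source to the term in its
target. A \emph{cothread} is a thread of the dual zigzag $W^*$. For
a thread $x$ and a cothread $\xi$ over the same interval,
$\xi_j(x_j)$ does not depend on $j$. We say that a thread or
cothread $(x_0,\dots,x_l)$ \emph{dies at} $l$ if $x_0\neq0$ and
$x_l=0$. Let $d\geq1$ be the first place at which some thread or
cothread dies, with $d=\infty$ if there is none.

We claim that every $\xi_0\in W_0^*$ extends to a cothread over
$[0,d)$. For $j<d$ let $Z_j\subset W_j$ be the set of first terms
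of threads $(x_j,\dots,x_l)$ with $j\leq l<d$ and $x_l=0$. It is a
subspace, since such threads can be prolonged by zeros, and $Z_0=0$
by the choice of $d$. We construct the $\xi_j$ inductively so that
$\xi_j(Z_j)=0$. Let $j+1<d$. If $f_j\colon W_{j+1}\to W_j$, then
$f_j(Z_{j+1})\subset Z_j$ and we take $\xi_{j+1}=\xi_jf_j$. If
$f_j\colon W_j\to W_{j+1}$, then $f_j^{-1}(Z_{j+1})\subset Z_j$, so
$\xi_j$ factors through $W_j\to W_{j+1}/Z_{j+1}$, and a
factorization provides $\xi_{j+1}$. This proves the claim. Dually,
every vector of $W_0$ extends to a thread over $[0,d)$.

If $d=\infty$, choose any thread $x$ over $[0,\infty)$ with
$x_0\neq0$. If $d<\infty$, we may replace $W$ by $W^*$ if necessary
and choose a thread $x$ which dies at $d$. Then
$x_{d-1}\neq0=x_d$, so $f_{d-1}$ goes from $W_{d-1}$ to $W_d$ and
kills $x_{d-1}$. In both cases take a cothread $\xi$ over $[0,d)$
with $\xi_0(x_0)=1$. The decompositions
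\[
W_j=kx_j\oplus\Ker\xi_j\quad(j<d),\qquad W_j=0\oplus W_j\quad(j\geq d)
\]
are respected by all the $f_j$, and the first summands form an
interval zigzag.
\end{proof}

\begin{proof}[Proof of (\ref{normal})]
The graph of $\varphi\colon F\to G$ has the rows and the columns as
vertices, and an edge for each non-zero entry. It is bipartite and
locally finite, and $\varphi$ is the direct sum of the matrices
given by its components. Fix a vertex in a component and let $W_j$
be the span of the vertices at distance $j$ from it. These spaces
are finite-dimensional and lie alternately in $F$ and in $G$, and
every edge of the component joins two consecutive ones. So the
matrix of the component is a zigzag.

By (\ref{zigzag}), after a change of basis in each $W_j$ of each
component, the graph is a disjoint union of finite paths and
one-way infinite paths. A finite path is a matrix of finite size,
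which Gaussian elimination reduces to blocks of the first three
kinds. Along an infinite path we rescale the basis vectors one
after another. This turns it into $\beta$ if it begins with a row,
and into $\gamma$ if it begins with a column. Each of these changes
of basis, performed on all components or paths at once, is block
diagonal with blocks of finite size. Hence it is row-column-finite,
and so is its inverse.
\end{proof}

\section{Finitely presented $\kn$-modules and the $n$-subspace
quiver}\label{sec:quiver}

A \emph{representation} $V$ of the $n$-subspace quiver $Q_n$ is a
family of linear maps $f_i\colon V_i\to V_0$ $(1\leq i\leq n)$. We
do not require them to be injective. If $V$ is finite-dimensional,
define
\begin{equation}\label{rho}
\rho_V\colon\bigoplus_{i=1}^nV_i[t]\longrightarrow
V_0\oplus\bigoplus_{i=1}^ntV_i[t]
\end{equation}
by
\[
\rho_V(v)=f_i(v)-vt,\qquad\rho_V(vt^m)=vt^m-vt^{m+1}
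\qquad(v\in V_i,\ m\geq1).
\]
Give colour $i$ to the vectors $vt^m$, where $v$ runs through a
basis of $V_i$, and give $V_0$ any coloured basis. Then $\rho_V$ is
controlled, and $\MM V=\Coker[\rho_V]$ defines an additive functor
from finite-dimensional representations to $\fp(\kn)$.

The blocks $\alpha$, $\beta$, $\gamma$, in colour $i$, are the maps
$\rho_V$ of the following indecomposable representations, in which
all spaces not mentioned are zero:
\[
A^i\colon\ V_0=k;\qquad
B^i\colon\ V_i=V_0=k,\ f_i=1;\qquad
C^i\colon\ V_i=k.
\]
Here $A^1=\dots=A^n$, and the index is kept only for uniformity.
Put $\cA^i=\MM A^i$, $\cB^i=\MM B^i$ and $\cC^i=\MM C^i$. Let
$\cA^i_\infty$, $\cB^i_\infty$ and $\cC^i_\infty$ be the modules
presented by the direct sum of $\aleph_0$ copies of $\alpha$,
$\beta$ and $\gamma$ respectively, with all rows and columns of
colour $i$. We call these $3n$ modules \emph{large}. Renumbering
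the copies gives $6n$ isomorphisms
\begin{equation}\label{rel}
\cD^i\oplus\cD^i_\infty\simeq\cD^i_\infty,\quad
\cD^i_\infty\oplus\cD^i_\infty\simeq\cD^i_\infty
\qquad(\cD=\cA,\cB,\cC;\ 1\leq i\leq n).
\end{equation}

\begin{prop}\label{exist}
Every f.~p. $\kn$-module is a finite direct sum of large modules
and modules of the form $\MM V$.
\end{prop}

\begin{proof}
Let $\varphi$ present the module, and apply (\ref{normal}) to the
$n$ submatrices formed by the rows and columns of a single colour.
The other entries form a finitary matrix, which stays finitary
under these changes of basis. So we may assume that
$\varphi=\psi+\varepsilon$, where $\varepsilon$ is finitary and
$\psi$ is a direct sum of blocks as in (\ref{normal}), each of one
colour. Only finitely many blocks contain a row or a column in
which $\varepsilon$ is non-zero. Hence
$\varphi=\varphi'\oplus\varphi''$, where $\varphi'$ consists of
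these blocks together with $\varepsilon$, and $\varphi''$ of all
the other blocks.

Sort the blocks of $\varphi''$ by kind and colour into $5n$ groups.
Each group presents zero, a large module, or a finite sum of copies
of $\cA^i$, $\cB^i$ or $\cC^i$.

It remains to consider $\varphi'$. Call its blocks of kind $\beta$
or $\gamma$ \emph{rays}. Choose $N\geq1$ such that, in every ray,
$\varepsilon$ vanishes in the columns $t^m$ with $m\geq N$ and in
the rows $t^m$ with $m>N$. Let $F_0$ and $G_0$ be the spans of all
the remaining columns and rows of $\varphi'$. They are
finite-dimensional, and $\varphi'(F_0)\subset G_0$. Put
$V_0=G_0/\varphi'(F_0)$, let $V_i$ have the rays of colour $i$ as a
basis, and let $f_i$ send each ray to the class of its row $t^N$.
By (\ref{findim}) the cokernel of $[F_0]\to[G_0]$ is $[V_0]$.
Therefore the module presented by $\varphi'$ does not change if we
delete $F_0$ and replace $G_0$ by its quotient $V_0$. The resulting
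map is $\rho_V$, once the monomial $t^{N+m}$ of a ray $v$ is
renamed $vt^m$.
\end{proof}

\section{Invariants of finitely presented $\kn$-modules}\label{sec:inv}

For a coloured space $G$, let $\widehat G_i\supset G$ be the space
of possibly infinite linear combinations of basis vectors in which
all but finitely many terms have colour $i$, and put
$\overline G_i=\widehat G_i/G$. Controlled maps act on these
combinations by matrix multiplication. Thus
\[
0\to G\to\widehat G_i\to\overline G_i\to0
\]
is an exact sequence of additive functors of $G$, and for $G=L$ it
is a sequence of left $\kn$-modules. Given a right $\kn$-module
$\cM$, the connecting homomorphisms
\[
f_i\colon\Tor_1^{\kn}(\cM,\overline L_i)\longrightarrow
\cM\otimes_{\kn}L\qquad(1\leq i\leq n)
\]
form a representation $\HH\cM$ of $Q_n$, possibly of infinite
dimension. We also put
$\KK_i\cM=\cM\otimes_{\kn}\overline L_i$. The functors $\HH$ and
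$\KK_i$ are additive.

\begin{prop}\label{values}
These functors take the following values.
\begin{enumerate}
\item $\HH\MM V\simeq V$, and $\KK_i\MM V=0$ for all $i$.
\item $\HH\cA^i_\infty$, $\HH\cB^i_\infty$ and $\HH\cC^i_\infty$
are direct sums of infinitely many copies of $A^i$, $B^i$ and $C^i$
respectively.
\item $\KK_i$ is non-zero on $\cA^i_\infty$ and zero on the other
large modules.
\end{enumerate}
\end{prop}

\begin{proof}
For any additive functor $T$ from coloured spaces to vector spaces,
the evaluation map $[G]\otimes_{\kn}T(L)\to T(G)$ is an
isomorphism, because this is true for $L$ and $G$ is a retract of
$L$. If $\cM$ is presented by an injective map
$\varphi\colon F\to G$, then $[F]\to[G]$ is a projective resolution
of $\cM$ by (\ref{present}). Consequently
\begin{gather*}
(\HH\cM)_0=G/\varphi(F),\\
(\HH\cM)_i=\Ker(\overline F_i\to\overline G_i),\qquad
\KK_i\cM=\Coker(\overline F_i\to\overline G_i),
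\end{gather*}
and $f_i$ sends the class of $p\in\widehat F_i$, where
$\varphi(p)\in G$, to the class of $\varphi(p)$.

Take first $\varphi=\rho_V$. The terms of highest degree show that
$\rho_V(p)\notin V_0$ for $0\neq p\in F$. So $\rho_V$ and
$V_0\to G/\rho_V(F)$ are injective. The latter map is also
surjective, since $vt^m\equiv f_i(v)$ for $v\in V_i$. The map
$\overline F_i\to\overline G_i$ is multiplication by $1-t$ on
$V_i[[t]]/V_i[t]$. It is surjective, and its kernel is the copy of
$V_i$ formed by the classes of the series $v+vt+vt^2+\cdots$. As
$\rho_V$ sends this series to $f_i(v)$, we obtain (1).

Now let $\varphi$ be the presentation of a large module of colour
$i$. It is injective because its blocks are. For $j\neq i$ we have
$\overline F_j=\overline G_j=0$, so only the vertices $0$ and $i$
and the functor $\KK_i$ need attention.

For $\cA^i_\infty$ we have $F=0$, $\dim G=\infty$ and
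$\overline G_i\neq0$.

For $\cB^i_\infty$ the map $\widehat F_i\to\widehat G_i$ is a
product of copies of the bijection $1-t\colon k[[t]]\to k[[t]]$.
Hence $\KK_i$ vanishes and $f_i$ is bijective. Each block
contributes one dimension to $G/\varphi(F)$.

For $\cC^i_\infty$ the map $F\to G$ is bijective, so
$G/\varphi(F)=0$ and $\overline F_i\to\overline G_i$ has the same
kernel and cokernel as $\widehat F_i\to\widehat G_i$. The latter is
a product of infinitely many copies of
$1-t\colon k[[t]]\to k[[t]]/k$, which is surjective with
one-dimensional kernel. This proves (2) and (3).
\end{proof}

\section{Classification and representation type}\label{sec:class}

\begin{rem}\label{quoted}
The following classical facts hold over any field.
\begin{enumerate}
\item If a module is a direct sum of modules with local
endomorphism rings, the number of summands of each isomorphism type
is the same for all such decompositions (Azumaya, \cite{Azumaya}).
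This applies to arbitrary direct sums of finite-dimensional
indecomposable representations of $Q_n$.
\item The quivers $Q_1$, $Q_2$ and $Q_3$ have respectively $3$, $6$
and $12$ isomorphism classes of finite-dimensional indecomposable
representations (Gabriel, \cite{Gabriel}).
\item The quiver $Q_4$ has infinitely many such classes, and it is
tame (Nazarova, \cite{Nazarova}; see also \cite{DR}).
\end{enumerate}
\end{rem}

\begin{thm}[Classification of f.~p. $\kn$-modules]\label{main}
The monoid $\Iso(\fp(\kn))$ has the following presentation. The
generators are the $3n$ large modules and one module $\MM V$ for
each isomorphism class of finite-dimensional indecomposable
representations $V$ of $Q_n$. The relations are the $6n$
isomorphisms \eqref{rel}.
\end{thm}

\begin{proof}
These modules generate by (\ref{exist}) and the additivity of
$\MM$. The relations transform any finite sum of generators into a
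\emph{reduced} one, in which each $\cD^i_\infty$ occurs at most
once and never together with $\cD^i$. It is therefore enough to
recover the terms of a reduced sum from the isomorphism class of
its value $\cM$.

By (\ref{values}), $\HH\cM$ is a direct sum of finite-dimensional
indecomposable representations. By Azumaya's theorem the
multiplicity $m(V)$ of each of them depends only on $\cM$. Now
(\ref{values}) shows that
\begin{itemize}
\item $\cA^i_\infty$ occurs if and only if $\KK_i\cM\neq0$;
\item $\cB^i_\infty$ occurs if and only if $m(B^i)$ is infinite;
\item $\cC^i_\infty$ occurs if and only if $m(C^i)$ is infinite;
\item $\MM V$ occurs $m(V)$ times if $m(V)$ is finite, and does not
occur otherwise.\qedhere
\end{itemize}
\end{proof}

This is the presentation of \cite{Muro}, Corollary 10.5. The
indecomposable rigid $n$-subspaces which appear there are the
indecomposable representations other than the $A^i$, $B^i$ and
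$C^i$.

\begin{proof}[Proof of (\ref{numbers})]
By (\ref{main}) and (\ref{quoted}) there are $3+3$, $6+6$ and
$12+9$ generators for $n=1,2,3$. For $n\geq4$ there are infinitely
many, since $Q_n$ contains $Q_4$. There are always $6n$ relations.
\end{proof}

In order to compare decomposition problems, call an additive
functor an \emph{embedding} if it is injective on isomorphism
classes and its essential image is closed under direct summands. A
fully faithful additive functor is an embedding whenever
idempotents split in its source, and composites of embeddings are
embeddings. Given an embedding, any solution for its target
restricts to a solution for its source: keep the elementary objects
and isomorphisms which lie in the essential image. These suffice,
because decomposing an object, or passing from one decomposition to
another, involves only summands of that object.

\begin{cor}\label{same}
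The functor $\MM$ is an embedding, and $\kn$ and $Q_n$ have the
same representation type.
\end{cor}

\begin{proof}
Since $\HH\MM V\simeq V$, the functor $\MM$ is injective on
isomorphism classes. If $\cM$ is a summand of $\MM V$, then
$\HH\cM$ is finite-dimensional, so $\cM$ has no large summand by
(\ref{values}). By (\ref{exist}) it lies in the essential image of
$\MM$. Thus a solution for $\kn$ yields one for $Q_n$. Conversely,
(\ref{main}) turns the classification of representations of $Q_n$
into a solution for $\kn$ by adding finitely many generators and
relations.
\end{proof}

\begin{proof}[Proof of (\ref{type})]
For $\card E\leq4$ apply (\ref{same}) and (\ref{quoted}).

Let $E$ have at least five points, possibly infinitely many. Choose
five disjoint sequences in $\NN$ converging to five different
points of $E$, and let $e\in k(E)$ be the diagonal idempotent
supported on their union. As in Section \ref{sec:alg},
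$ek(E)e\simeq k(\mathbf{5})$. The functor
$-\otimes_{k(\mathbf{5})}ek(E)$ preserves f.~p. modules, because it
is right exact and $ek(E)$ is a finitely generated projective
$k(E)$-module. It is fully faithful, because the unit of its
adjunction with $\cM\mapsto\cM e$ is an isomorphism. So it is an
embedding $\fp(k(\mathbf{5}))\to\fp(k(E))$.

Finally we use the classical five-subspace construction, compare
\cite{Brenner}. To a finite-dimensional
$k\langle x,y\rangle$-module $U$ assign $V_0=U\oplus U$ with the
subspaces $U\oplus0$, $0\oplus U$ and the graphs of $1$, $x$ and
$y$. A linear map $U\oplus U\to U'\oplus U'$ respects the first
three subspaces if and only if it has the form $g\oplus g$. It then
respects the last two if and only if $g$ commutes with $x$ and $y$.
Hence we have a fully faithful functor to representations of $Q_5$.
Followed by $\MM$ and by the functor of the previous paragraph, it
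gives an embedding of the finite-dimensional
$k\langle x,y\rangle$-modules into $\fp(k(E))$. Therefore $k(E)$ is
wild.
\end{proof}

\begin{rem}
Wildness is often defined instead by the existence of an exact
$k$-linear functor $\Psi$ from finite-dimensional
$k\langle x,y\rangle$-modules which preserves indecomposability and
is injective on isomorphism classes. Corollary \ref{same} holds in
this sense too. The functor $\MM$ preserves indecomposability since
it is an embedding. It is exact by the snake lemma, since
$[\rho_V]$ is injective and its source and target are exact in $V$.
In the other direction, large modules are decomposable, so by
(\ref{exist}) any such $\Psi$ with values in $\fp(\kn)$ lands in
the essential image of $\MM$. There $\HH$ is exact, because
$\Tor_1(-,L)$, $\Tor_2(-,\overline L_i)$ and $\KK_i$ vanish. Hence
$\HH\Psi$ is a functor of the same kind with values in the
finite-dimensional representations of $Q_n$.
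\end{rem}

\end{document}
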